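\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate]{leftmargin=*,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\sL}{\sqrt{\mathcal{L}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\pred}{\mathfrak{p}}
\newcommand{\chr}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spectral multipliers on nonhomogeneous manifolds]{Spectral multipliers for the flow Laplacian on nonhomogeneous manifolds}
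\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an $n$-dimensional manifold of bounded geometry, foliated by parallel horospheres with principal curvatures in $[1,\beta]$. Let $\opL$ be the Laplacian associated with a measure that is invariant under the normal flow. We prove that $\opL$ has a Mihlin--H\"ormander functional calculus on $L^p$ if $|1/p-1/2|<1/((n-1)\beta)$, and that this range is sharp up to the endpoint. For multipliers supported near zero we obtain all $p\in(1,\infty)$ and weak type $(1,1)$. In pinched negative curvature the same holds at high frequencies, and it holds at all frequencies on strictly quarter-pinched surfaces and on manifolds of almost constant curvature. This extends the theorem of Hebisch and Steger for $ax+b$ groups to manifolds with no symmetry, and answers, for spectral multipliers, a question of Martini, Santagati, Tabacco and Vallarino.
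\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the results}
Let $X$ be a complete connected Riemannian manifold of dimension $n\ge2$, with distance $d$. We assume that $X$ has \emph{bounded geometry}: the injectivity radius is positive, and the curvature tensor is bounded together with each of its covariant derivatives. We study the following continuous version of a flow tree.

\begin{definition}
Let $\beta\ge1$. The triple $(X,b,m)$ is a \emph{$\beta$-flow manifold} if
\begin{enumerate}
\item $b\in C^\infty(X)$, $|\nabla b|=1$, and the eigenvalues of $\nabla^2b$ on $(\nabla b)^\perp$ lie in $[1,\beta]$;
\item the measure $dm=\rho\,d\mathrm{vol}$ is invariant under the flow of $\nabla b$;
\item each covariant derivative of positive order of $b$ and of $\log\rho$ is bounded.
\end{enumerate}
The level sets of $b$ are called \emph{horospheres}. The \emph{flow Laplacian} is the selfadjoint operator $\opL=\nabla^*\nabla=-\Delta-\langle\nabla\log\rho,\nabla\,\cdot\,\rangle$ on $L^2(m)$.
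\end{definition}

We call $X$ a \emph{$\beta$-pinched Hadamard manifold} if it is simply connected, has bounded geometry, and its sectional curvatures lie in $[-\beta^2,-1]$. Up to scaling, the universal cover of any closed negatively curved manifold is of this kind. Every point at infinity makes such an $X$ a $\beta$-flow manifold, with $b$ its Busemann function (Proposition \ref{p: measure}). On real hyperbolic space, $m$ is the right Haar measure of the $ax+b$ group and $\opL$ is its distinguished Laplacian.

Flow manifolds have exponential volume growth. In this situation an $L^p$ spectral multiplier may be forced to be holomorphic, as happens for the Laplace--Beltrami operator on hyperbolic space \cite{CS}. Distinguished Laplacians on solvable groups are a well-known exception: they have a \emph{differentiable} functional calculus \cite{He93,CGHM}, and Hebisch and Steger \cite{HS} proved a Mihlin--H\"ormander theorem on $ax+b$ groups and homogeneous trees. Martini, Santagati, Tabacco and Vallarino \cite{MSTV} extended the discrete result to all flow trees. In \cite[Section 1.3]{MSTV} they asked whether homogeneity can be dropped in the continuous setting too. We show that it can, and that a critical exponent appears which is absent on trees.

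Fix a nonzero $\chi\in C_c^\infty(1/2,2)$ with $\chi(1)=1$. For a bounded Borel function $F$ on $[0,\infty)$ set
\[
\|F\|_{0,s}=\sup_{0<t\le1}\|F(t\cdot)\chi\|_{L^2_s},\qquad \|F\|_{\infty,s}=\sup_{t\ge1}\|F(t\cdot)\chi\|_{L^2_s},
\]
where $L^2_s$ is the Sobolev space of order $s$ on $\RR$.

\begin{theorem}\label{t: general}
Let $(X,b,m)$ be a $\beta$-flow manifold. There is $E_0>0$ such that the following hold whenever $\|F\|_{0,s_0}<\infty$ for some $s_0>3/2$.
\begin{enumerate}
\item If $F$ is supported in $[0,E_0]$, then $F(\opL)$ is of weak type $(1,1)$ and bounded on $L^p(m)$ for all $p\in(1,\infty)$.
\item If $\|F\|_{\infty,s_\infty}<\infty$ for some $s_\infty>n+7$, then $F(\opL)$ is bounded on $L^p(m)$ for all $p\in(1,\infty)$ such that
\begin{equation}\label{f: range}
\left|\frac1p-\frac12\right|<\frac1{(n-1)\beta}.
\end{equation}
\end{enumerate}
\end{theorem}

In negative curvature we reach the orders of smoothness of \cite{HS}.

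\begin{theorem}\label{t: hadamard}
Let $X$ be a $\beta$-pinched Hadamard manifold. Assume that $\|F\|_{0,s_0}+\|F\|_{\infty,s_\infty}<\infty$, where $s_0>3/2$ and $s_\infty>\max\{3/2,n/2\}$. Then $F(\opL)$ is bounded on $L^p(m)$ for all $p\in(1,\infty)$ satisfying \eqref{f: range}. It is of weak type $(1,1)$ and bounded on $L^p(m)$ for all $p\in(1,\infty)$ in each of the following cases:
\begin{enumerate}
\item $F$ vanishes on a certain compact interval $I\subset(0,\infty)$, which depends only on $X$;
\item $n=2$ and $\beta<2$;
\item $\beta\le\beta_0$, where $\beta_0>1$ depends only on $n$ and on the bounds for the covariant derivatives of the curvature.
\end{enumerate}
\end{theorem}

Case (iii) includes hyperbolic space, treated in \cite[Theorem 2.4]{HS}. The other extensions of that theorem known to us require a group or hypergroup structure \cite{Va,MOV,MP}. A Calder\'on--Zygmund theory for more general flow measures on groups is developed in \cite{DLMV}. On asymptotically hyperbolic manifolds, the multiplier theorem of \cite{CH} concerns the Riemannian measure, for which one cannot expect $L^p\to L^p$ bounds under conditions of finite order.

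The restrictions in these theorems are not an artefact of the proofs.

\begin{theorem}\label{t: sharp}
Let $n\ge2$, $\beta>1$ and $p\in(1,\infty)$.
\begin{enumerate}
\item If $|1/p-1/2|>1/((n-1)\beta)$, there is an $n$-dimensional $\beta$-flow manifold on which $(\opL-z)^{-1}$ is unbounded on $L^p(m)$ for some $z\in\CC\setminus\RR$.
\item If $|1/p-1/2|>2/((n-1)\beta)$, it can be chosen to be a $\beta$-pinched Hadamard manifold. In this case $F(\opL)$ is also unbounded on $L^p(m)$ for some $F\in C_c^\infty(0,\infty)$.
\end{enumerate}
\end{theorem}

Thus the constant in \eqref{f: range} is optimal for every $n\ge2$ and $\beta>1$, however much smoothness is assumed. The operators in Theorem \ref{t: sharp} have a Mihlin--H\"ormander calculus for an interval of exponents around $2$, and nonreal $L^p$ spectrum for other exponents. For $n\ge6$, part (ii) shows that no pinching condition alone gives the Hebisch--Steger theorem for all $p$.

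\subsection{Proof strategy}
The proofs in \cite{MSTV} transfer estimates from homogeneous trees. Theorem \ref{t: sharp} rules out a similar transference from hyperbolic spaces, and we work directly with the resolvent $G_k=(\opL-k^2)^{-1}$. The flow condition says that $e^{ikb}$ is an exact eigenfunction of $\opL$ for every $k\in\CC$. The main point is to show that an outgoing wave, divided by $e^{ikb}$, has an exponentially decaying gradient.

In Section \ref{s: half} we prove this in $L^2$ for all $k$, by an identity of Rellich type. This is a radiation condition bound in the spirit of \cite{Ku,IS}, with an additional weight along the horospheres. The condition \eqref{f: range} ensures that some decay survives in $L^p$. For small $k$ the maximum principle gives decay in $L^\infty$. We then write $G_k$ as a telescoping sum of Dirichlet resolvents. This replaces the Abel transform used in \cite{MSTV}, and leads to the same order $3/2$ in Section \ref{s: singular}.

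In Section \ref{s: hadamard} we use a global Hadamard parametrix, as in \cite{Be}. Its error can be removed by a Neumann series, but with an exponential loss. We eliminate the loss by combining the symmetry of $G_k$ with a factorisation reminiscent of Ancona's inequalities \cite{An}. The examples in Section \ref{s: sharp} are oscillating perturbations of the radial model studied in \cite{MP}.

\subsection{Some open problems}
We do not know what happens when equality holds in \eqref{f: range}. For the class of pinched Hadamard manifolds, our results determine the critical value of $|1/p-1/2|$ only up to a factor $2$. We have not tried to optimise the order $n+7$ in Theorem \ref{t: general}. It would be interesting to know whether the interval $I$ is needed on universal covers of closed manifolds.

\subsection*{Notation}
We write $\jb k=(1+|k|^2)^{1/2}$, and $\eta$ always stands for $\Im k$. Kernels, Dirac masses and norms $\|\cdot\|_q$ refer to $m$. The implicit constants in $\lesssim$ and $\approx$ may depend on the geometry and on fixed exponents, but not on points of $X$, on levels or on $k$. Local elliptic estimates \cite{GT} hold uniformly on $X$ and up to horospheres, and $\rho$ is comparable to a constant on each ball of bounded radius. We use these facts freely.

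\section{Flow manifolds}

In this section we collect some geometric facts and construct the flow measure of a Hadamard manifold.

\subsection{Horizontal distances}
Let $\pred_t$ be the flow of $-\nabla b$. Set $H_j=\{b=j\}$, $\pi_jx=\pred_{b(x)-j}x$, $\partial=\langle\nabla b,\nabla\,\cdot\,\rangle$ and $Q=(n-1)\beta$. The invariance of $m$ means that $\partial\log\rho=-\Delta b$, that is, $\opL b=0$. Hence
\begin{equation}\label{f: rho}
\opL(\phi\circ b)=-\phi''\circ b,\qquad e^{t}\le\rho(\pred_tx)/\rho(x)\le e^{Qt}\quad(t\ge0).
\end{equation}
Let $h_y(x)$ be the intrinsic distance in $H_{b(y)}$ from $y$ to $\pi_{b(y)}x$. For $t\ge0$, the map $\pred_t$ multiplies horizontal lengths by a factor in $[e^{-\beta t},e^{-t}]$. Therefore
\begin{equation}\label{f: h}
\begin{gathered}
h_{\pred_ty}\le e^{-t}h_y,\qquad |\nabla h_y|\le e^{b(y)-b}\quad\text{on }\{b\ge b(y)\},\\
d(x,y)\le|b(x)-b(y)|+2\log(1+h_y(x))+1.
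\end{gathered}
\end{equation}
By the last inequality, bounded geometry and the invariance of $m$,
\begin{equation}\label{f: column}
\rho(y)\lesssim m\{h_y<L,\ t\le b<t+1\}\lesssim L^C\rho(y)\qquad(L\ge1,\ t\in\RR).
\end{equation}

\subsection{Transport along geodesics}

\begin{lemma}\label{l: transport}
Let $r$ be either the function $b$ on a flow manifold, or $d(\cdot,y)$ on a pinched Hadamard manifold. Let $N=\nabla r$.
\begin{enumerate}
\item For all $j\ge1$, $|\nabla^jr|\lesssim_j1$ on $\{r\ge1/2\}$.
\item Let $w>0$ satisfy $N\log w\ge-1/2$. Suppose that $|\nabla^jNu|\lesssim_jw$ on $\{r\ge1\}$ for $j\ge0$, and that $|\nabla^ju|\lesssim_jw$ on $\{r=1\}$ for $j\ge1$. Then $|\nabla^ju|\lesssim_jw$ on $\{r\ge1\}$ for $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=\nabla^2r$ act on covariant tensors as a derivation. Since $SN=0$ and $S\ge1$ on $N^\perp$, we have $\langle ST,T\rangle\ge|T|^2-|T(N,\dots,N)|^2$. Commuting derivatives gives
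\[
\nabla^j(Nu)=\nabla_N\nabla^ju+S\nabla^ju+\sum_{1\le l<j}C_{jl}\nabla^lu,
\]
where the $C_{jl}$ are polynomials in the derivatives of $r$ and of the curvature. As $\nabla^ju(N,\dots,N)=N^ju$, part (i) implies
\[
N|\nabla^ju|\le-|\nabla^ju|+|\nabla^{j-1}Nu|+|\nabla^jNu|+C_j\sum_{1\le l<j}|\nabla^lu|.
\]
Part (ii) follows by induction on $j$ and integration along the flow lines of $N$.

Part (i) needs proof only for $r=d(\cdot,y)$. It holds for $r\le1$ by bounded geometry, and for $j\le2$ by Hessian comparison. For $j\ge3$, the identity $\nabla^j|\nabla r|^2=0$ expresses $\nabla_N\nabla^jr+S\nabla^jr$ in terms of derivatives of the curvature and of $\nabla^lr$, $l<j$. By induction, $N|\nabla^jr|\le-|\nabla^jr|+C_j$.
\end{proof}

Horospheres have uniformly bounded geometry. Regularising $h_y$ on $H_{b(y)}$ and applying part (ii), we find a smooth function $\tilde h_y$ such that
\begin{equation}\label{f: htilde}
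\partial\tilde h_y=0,\quad|\tilde h_y-h_y|\le\tfrac14,\quad|\nabla\tilde h_y|+|\opL\tilde h_y|\lesssim e^{(b(y)-b)/2}\quad\text{on }\{b\ge b(y)\}.
\end{equation}

On a Hadamard manifold, let $\Theta(x,y)$ be the volume density at $x$ in polar coordinates about $y$. It is symmetric, and $N\log\Theta=\Delta r$. The following construction is the usual one for Jacobians in hyperbolic dynamics.

\begin{prop}\label{p: measure}
Let $b$ be a Busemann function on a $\beta$-pinched Hadamard manifold $X$. There is a measure $m$, unique up to a constant factor, such that $(X,b,m)$ is a $\beta$-flow manifold.
\end{prop}
\begin{proof}
Write $b=\lim_{t\to\infty}(d(\cdot,o_t)-t)$, where $(o_t)$ is a geodesic ray. Hessian comparison and Lemma \ref{l: transport}(i) give the required bounds on $b$. By part (ii) with $w=1$, the functions $\log\Theta(o_0,o_t)-\log\Theta(\cdot,o_t)$ have uniformly bounded derivatives outside $B(o_t,1)$. A subsequence converges in $C^\infty_\loc$ to a function $\log\rho$ with $\partial\log\rho=-\Delta b$. The difference of two admissible functions $\log\rho$ is Lipschitz and $\pred_t$-invariant, hence constant by \eqref{f: h}.
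\end{proof}

\subsection{Function spaces}
Fix a partition of $X$ into Borel \emph{cells} $B_i$ such that $B(y_i,1/2)\subset B_i\subset B(y_i,1)$. Let $|f|_*$ be the function equal on each $B_i$ to the quadratic mean of $f$ over $B_i$, and set $\|f\|_{(q)}=\||f|_*\|_q$. The norms $\|\cdot\|_{(q)}$ and $\|\cdot\|_{(q')}$ are dual to each other, and $\|f\|_q\le\|f\|_{(q)}$ if $q\le2$. We write $\Pi_t$ for multiplication by the characteristic function of $\{t\le b<t+1\}$.

\section{The resolvent outside a horoball}\label{s: half}

In this section $(X,b,m)$ is any $\beta$-flow manifold. For $\eta>0$ and $j\in\ZZ$, let $G^j_k$ be the inverse of $\opL-k^2$ on $X_j=\{b>j\}$ with Dirichlet boundary condition, extended by zero. Our estimates are unaffected by adding a constant to $b$, so we first take $j=0$. Set $V_k=e^{-ikb}G^0_ke^{ikb}$. By \eqref{f: rho}, $v=V_kf$ solves
\begin{equation}\label{f: veq}
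\opL v-2ik\,\partial v=f\quad\text{in }X_0,\qquad v|_{H_0}=0.
\end{equation}
Conversely, suppose that $\eta>0$ and that a solution $v$ satisfies $\sup_t\|\Pi_t\nabla v\|_2<\infty$. Integrating $\partial v$ along the flow gives $e^{ikb}v\in H^1_0(X_0,m)$, so $v=V_kf$.

\subsection{A weighted energy estimate}

\begin{lemma}\label{l: energy}
Let $\gamma\in[1/2,1)$, $y\in H_0$ and $g=2\gamma b+(1-\gamma)h_y$. For $f\in L^2(X_0,e^gm)$, the solution $V_kf$ of \eqref{f: veq} extends holomorphically to $\{\eta>-(1-\gamma)/8\}$, and
\[
\|e^{g/2}\nabla V_kf\|_2\le\frac4{1-\gamma}\|e^{g/2}f\|_2.
\]
\end{lemma}
\begin{proof}
Let first $\eta>0$, $f\in C_c^\infty(X_0)$ and $v=V_kf$. For large $T$, set
\[
g_T=2\gamma\min\{b,T\}-2\eta(b-T)_++(1-\gamma)\min\{h_y,T\}.
\]
Since $e^{ikb}v\in H^1$, the function $e^{g_T}|\nabla v|^2$ is integrable. We may therefore multiply \eqref{f: veq} by $e^{g_T}\partial\bar v$ and integrate by parts, using cutoffs whose gradients tend to zero. As $\nabla b$ preserves $m$, we obtain
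\[
2\Re\int_{X_0}f\,\partial\bar v\,e^{g_T}dm=\int_{H_0}|\partial v|^2e^{g_T}\rho\,d\mathrm{vol}_{H_0}+\int_{X_0}\mathcal E\,e^{g_T}dm,
\]
where
\[
\mathcal E=2\nabla^2b(\nabla v,\nabla\bar v)+2\Re\big(\langle\nabla g_T,\nabla v\rangle\partial\bar v\big)-(\partial g_T)|\nabla v|^2+4\eta|\partial v|^2.
\]
For any real vector $Y$, the symmetric matrix $Y\otimes\nabla b+\nabla b\otimes Y-\langle Y,\nabla b\rangle I$ has norm $|Y|$. Also $\nabla^2b(\nabla v,\nabla\bar v)\ge|\nabla v|^2-|\partial v|^2$. Hence, by \eqref{f: h},
\begin{align*}
\mathcal E&\ge(1-|\nabla g_T-\nabla b|)|\nabla v|^2\ge(1-\gamma)|\nabla v|^2&&\text{on }\{b<T\},\\
\mathcal E&\ge(2\eta-e^{-T})|\nabla v|^2\ge0&&\text{on }\{b>T\}.
\end{align*}
Applying the Cauchy--Schwarz inequality and letting $T\to\infty$ gives the estimate with constant $2/(1-\gamma)$. It extends to all $f$ by density.

Now let $\Im k'>0$ and $|k-k'|<(1-\gamma)/8$. The Neumann series for $V_{k'}(I-2i(k-k')\partial V_{k'})^{-1}f$ converges to a solution of \eqref{f: veq} with the stated bound. It equals $V_kf$ if $\eta>0$, and so defines the extension.
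\end{proof}

\subsection{Small frequencies}

\begin{lemma}\label{l: small}
There are $\alpha,\eps_0,k_0\in(0,1/16)$ such that, if $y\in H_0$ and $|f|\le e^{-\alpha b-\eps_0h_y}$, then $V_kf$ extends holomorphically to $\{|k|<k_0\}$ and $|\nabla V_kf|\lesssim e^{-\alpha b-\eps_0h_y}$.
\end{lemma}
\begin{proof}
Let $T(z)=\{b>b(z),\ h_z<3\}$. We first find $t_0\ge2$ and $c\in(0,1)$ such that, for every bounded real solution of $\opL u=0$ in $T(z)$,
\begin{equation}\label{f: osc}
\osc_{T(z')}u\le(1-c)\osc_{T(z)}u,\qquad z'=\pred_{-t_0}z.
\end{equation}
We may assume that $b(z)=0$, $0\le u\le1$ and $u(z')\ge1/2$. Let $\phi$ be a function of $\tilde h_z$ with values in $[0,1]$, equal to $1$ on $\{h_z\le1\}$ and to $0$ on $\{h_z\ge2\}$. By \eqref{f: htilde}, $|\opL\phi|\le Ce^{-b/2}$. Hence $\psi=\phi+4C(e^{-b/2}-e^{-t_0/2})$ satisfies $\opL\psi\le0$. Fix $t_0$ with $4Ce^{-t_0/2}\le1/2$. Harnack's inequality gives $u\ge2c>0$ on $\{b=t_0,\ h_z\le2\}$. Apply the minimum principle to $u-2c\psi+\eps b$ on $\{b>t_0,\ h_z<2\}$, where $b$ is proper, and let $\eps\downarrow0$. We get $u\ge c$ on $\{b>t_0,\ h_z\le1\}\supset T(z')$, which proves \eqref{f: osc}.

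Fix $\alpha$ with $e^{-\alpha t_0}>1-c$. If $\eps_0$ is small, then \eqref{f: htilde} gives
\[
\opL\big[(2-e^{-\alpha b})e^{-\eps_0\tilde h_y}\big]\ge\tfrac12\alpha^2e^{-\alpha b-\eps_0\tilde h_y}.
\]
Let $V$ be the minimal Green operator of $\opL$ on $X_0$, and $v=Vf$ with $f$ real. It follows that $|v|\lesssim e^{-\eps_0h_y}$. For $b(z)\ge0$, comparison with $e^{-\alpha b(z)}-e^{-\alpha b}$ shows that the Green potential of $f$ in $T(z)$ is $O(e^{-\alpha b(z)-\eps_0h_y(z)})$. Subtracting it from $v$ and applying \eqref{f: osc}, we get
\[
\osc_{T(z')}v\le(1-c)\osc_{T(z)}v+Ce^{-\alpha b(z)-\eps_0h_y(z)}.
\]
Iteration along a flow line gives $\osc_{T(z)}v\lesssim e^{-\alpha b(z)-\eps_0h_y(z)}$. Since $T(\pred_1x)\supset B(x,1)$, interior and boundary gradient estimates show that $\nabla V$ is bounded on $e^{-\alpha b-\eps_0h_y}L^\infty$. For small $k$, the extension is then $V(I-2ik\partial V)^{-1}f$.
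\end{proof}

\subsection{Decomposition of the resolvent}

\begin{prop}\label{p: decomposition}
Let $q\in[1,\infty]$ and $\Omega\subset\CC$ satisfy one of the following:
\begin{enumerate}[label=(\Alph*)]
\item $|1/q-1/2|<\gamma/Q$ and $\Omega=\{|\eta|<(1-\gamma)/8\}$, where $\gamma\in[1/2,1)$;
\item $q\in\{1,\infty\}$ and $\Omega=\{|k|<k_0\}$.
\end{enumerate}
There are operators $M_{t,t'}(k)$, $t,t'\in\NN$, holomorphic in $k\in\Omega$, such that
\begin{equation}\label{f: decomposition}
\|M_{t,t'}(k)\|_{(q)\to(q)}\lesssim\jb k^{n/2+1},\qquad G_k=\sum_{t,t'}e^{ik(t+t')}M_{t,t'}(k)\quad\text{if }\eta>0.
\end{equation}
In case \textup{(B)}, for $f$ supported in $B(y,1)$,
\begin{equation}\label{f: moment}
\|d(\cdot,y)M_{t,t'}(k)f\|_{(1)}\lesssim(1+t+t')\|f\|_{(1)}.
\end{equation}
Moreover,
\begin{equation}\label{f: gradient}
\|\nabla(\opL+\lambda^2)^{-1}\|_{\infty\to\infty}\lesssim\lambda^{-1}\qquad(\lambda>0).
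\end{equation}
\end{prop}
\begin{proof}
In case (B) put $\gamma=1/2$. Let $\nu(q)=0$ for $q\le2$ and $\nu(q)=n/2$ for $q>2$.

\emph{Step 1: a source in one cell.} Let $f$ be supported in $B_i\cap\{0<b<5\}$, with $|f|_*\le1$. Set $y=\pi_0y_i$, $v=V_kf$ and $\omega=(1+h_y)^L$. We claim that, for every $L$,
\begin{equation}\label{f: cell}
\|\Pi_t\omega v\|_{(q)}\lesssim_L\jb k^{\nu(q)}\rho(y)^{1/q}\qquad(t\in\NN).
\end{equation}
Lemma \ref{l: energy} gives $\|\Pi_t\omega\nabla v\|_2\lesssim e^{-\gamma t}\rho(y)^{1/2}$. The flow preserves $m$ and $\omega$, so integrating $\partial v$ gives $\|\Pi_t\omega v\|_2\lesssim\rho(y)^{1/2}$. As $L$ is arbitrary, H\"older's inequality and \eqref{f: column} prove \eqref{f: cell} for $q\le2$.

Let $q>2$. By \eqref{f: rho} and \eqref{f: h}, $\rho\gtrsim\rho(y)(1+h_y)^{-C}e^{-Qb}$ on $X_0$. This gives \eqref{f: cell} for $t\le6$. On $X_5$, both $v$ and the constants solve the homogeneous equation in \eqref{f: veq}. Interior estimates on balls of radius $\jb k^{-1}$ therefore give
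\[
\|\Pi_6\omega v\|_\infty\lesssim\jb k^{n/2},\qquad\|\Pi_t\omega\nabla v\|_\infty\lesssim\jb k^{n/2}e^{(Q/2-\gamma)t}\quad(t\ge6).
\]
Interpolating with the $L^2$ bounds, we find $\|\Pi_6\omega v\|_q\lesssim\jb k^{n/2}\rho(y)^{1/q}$ and
\[
\|\Pi_t\omega\nabla v\|_q\lesssim\jb k^{n/2}\rho(y)^{1/q}e^{(Q(1/2-1/q)-\gamma)t}\qquad(t\ge6).
\]
In case (A) this is summable in $t$, and another integration along the flow proves \eqref{f: cell}.

Let $\zeta\in C^\infty(\RR)$ equal $0$ on $(-\infty,2]$ and $1$ on $[3,\infty)$, and set $\zeta_j=\zeta(b-j)$. In case (B) we have $\zeta_4v=V_kf'$, where $f'=[\opL-2ik\partial,\zeta_4]v$. This function is supported in $\{6\le b\le7\}$, and it is $O(e^{-h_y/4})$ by Lemma \ref{l: energy} and interior estimates. Lemma \ref{l: small} now gives, for $t\ge7$,
\begin{equation}\label{f: cellgrad}
\|\Pi_t\omega\nabla v\|_{(\infty)}\lesssim e^{-\alpha t},
\end{equation}
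even with the $L^\infty$ norm. This implies \eqref{f: cell}. For $t\le6$, \eqref{f: cellgrad} follows from the $L^2$ bound.

\emph{Step 2: a source in a slab.} Let $f$ be supported in $\{0<b<5\}$. Let $v_i=V_k(\chr_{B_i}f)$, with corresponding weights $\omega_i$. By \eqref{f: h} and bounded geometry, $\sum_i\omega_i^{-1}\lesssim1$ if $L$ is large. Thus $\sum_i|\Pi_tv_i|_*\lesssim\sup_i|\Pi_t\omega_iv_i|_*$, and \eqref{f: cell} gives $\|\Pi_tV_kf\|_{(q)}\lesssim\jb k^{\nu(q)}\|f\|_{(q)}$. The hypotheses are the same for $q$ and $q'$, and $G_k^j$ has a symmetric kernel. Hence, for $0\le l\le4$, the operators
\begin{equation}\label{f: halves}
e^{-ikt}\Pi_{j+t}G^j_k\Pi_{j+l},\qquad e^{-ikt}\Pi_{j+l}G^j_k\Pi_{j+t}
\end{equation}
extend holomorphically to $\Omega$, with $(q)$-norms $O(\jb k^{\nu(q)})$ and $O(\jb k^{\nu(q')})$. Since $L$ is arbitrary, the same bounds hold if the block between each pair of cells $B_i,B_{i'}$ is multiplied by $(1+d(y_i,y_{i'}))/(1+t)$.

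\emph{Step 3: telescoping.} Applying $\opL-k^2$ to $\zeta_jG_k^{j+1}f$, we find
\begin{equation}\label{f: telescope}
G_k^j-G_k^{j+1}=G_k^j(1-\zeta_j)-(1-\zeta_j)G_k^{j+1}-G_k^j[\opL,\zeta_j]G_k^{j+1}.
\end{equation}
Define
\[
M_{t,t'}(k)=e^{-ik(t+t')}\sum_{j\in\ZZ}\Pi_{j+t}(G^j_k-G^{j+1}_k)\Pi_{j+t'}.
\]
The summands act between disjoint slabs, so it suffices to bound each of them. By \eqref{f: telescope} they are composed of operators \eqref{f: halves}. The first order operator $[\opL,\zeta_j]$ costs a factor $\jb k$, by Caccioppoli's inequality. As $\nu(q)+\nu(q')\le n/2$, the bound in \eqref{f: decomposition} follows. The last remark of Step 2 and the triangle inequality give \eqref{f: moment}. For $\eta>0$, $G_k^j\to G_k$ strongly as $j\to-\infty$ by monotone convergence of forms, and $G^j_k\to0$ strongly as $j\to\infty$. This proves the identity in \eqref{f: decomposition}.

Finally, let $|f|\le1$ and $u=G_{i\lambda}f$, so that $|u|\le\lambda^{-2}$ and $|\opL u|\le2$. For $\lambda\ge k_0$, \eqref{f: gradient} is the local gradient estimate on balls of radius $\min\{1,\lambda^{-1}\}$. For $\lambda<k_0$, differentiate \eqref{f: telescope}. We use \eqref{f: cell}, \eqref{f: cellgrad} and $\nabla(e^{ikb}v)=e^{ikb}(ikv\nabla b+\nabla v)$ for the factors $G_k^j$, and Caccioppoli's inequality for the second term. This gives
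\[
\|\nabla u\|_{(\infty)}\lesssim\sum_{t,t'}(\lambda+e^{-\alpha t})e^{-\lambda(t+t')}\lesssim\lambda^{-1}.
\]
The local estimate $\|\nabla u\|_\infty\lesssim\|\nabla u\|_{(\infty)}+\|\opL u\|_\infty$ concludes the proof.
\end{proof}

\section{Singular integrals}\label{s: singular}

Here we prove Theorem \ref{t: general}. Its hypotheses are invariant under squaring the spectral variable, so we consider $F(\sL)$ with $F$ even. We write $K_F$ for its kernel and $\widehat F(u)=\int F(\tau)e^{iu\tau}d\tau$. If $F$ is continuous and rapidly decreasing, the Poisson integral formula gives
\begin{equation}\label{f: stone}
F(\sL)=\lim_{\eta\downarrow0}\frac1{\pi i}\int_\RR F(\tau)(\tau+i\eta)G_{\tau+i\eta}\,d\tau.
\end{equation}
We need two classical facts. First, $\cos(u\sL)$ propagates at speed one \cite{CGT}. Second, the spectral projector of $\sL$ for $[l,l+1]$ has a kernel of size $O(\jb l^{n-1}/\rho(y))$ at $(y,y)$ \cite{Ho68}. This bound involves only the wave equation for short times, so it is uniform under bounded geometry. By Sobolev embedding it implies
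\begin{equation}\label{f: cluster}
\|K_F(\cdot,y)\|_2\lesssim\rho(y)^{-1/2}\|\jb\cdot^{(n-1)/2}F\|_{L^2_1}.
\end{equation}

\subsection{Differentiable functional calculus}

\begin{prop}\label{p: calculus}
Let $s>3/2$ and $0<\eps<\min\{1,s-3/2\}$.
\begin{enumerate}
\item If $p\in[1,2]$ satisfies \eqref{f: range}, then $\|F(\sL)\|_{p\to p}\lesssim\|\jb\cdot^{n+6}F\|_{L^2_s}$.
\item Let $0<\lambda<k_0/4$. If $F$ is supported in $[-2\lambda,2\lambda]$ and $\|F(\lambda\cdot)\|_{L^2_s}\le1$, then $K=K_F$ satisfies, for all $y$,
\begin{equation}\label{f: CZ}
\int|K(x,y)|(1+\lambda d(x,y))^\eps dm(x)\lesssim1,\qquad\int|\nabla_yK(x,y)|\,dm(x)\lesssim\lambda.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(i) Use case (A) of Proposition \ref{p: decomposition}. Set $F_1=\jb\cdot^{n/2+4}F$ and
\[
B(\tau)=\jb\tau^{-n/2-4}(\tau+i\eta)M_{t,t'}(\tau+i\eta).
\]
By Cauchy's estimates, all derivatives of $B$ have norm $O(\jb\tau^{-2})$. So $\|\widehat B(u)\|_{(p)\to(p)}\lesssim\jb u^{-4}$, uniformly in $t,t'$ and small $\eta$. From \eqref{f: stone} and \eqref{f: decomposition},
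\[
\|F(\sL)\|_{(p)\to(p)}\lesssim\sum_{t,t'}\int\frac{|\widehat F_1(u)|}{\jb{t+t'-u}^4}\,du\lesssim\int\jb u|\widehat F_1(u)|\,du\lesssim\|F_1\|_{L^2_s}.
\]
Let $J=\lfloor n/4\rfloor+1$. Since $(1+\opL)^{-J}$ is a contraction on $L^p$, local elliptic regularity gives $\|(1+\opL)^{-J}f\|_{(p)}\lesssim\|f\|_p$. Apply the last display to $\jb\cdot^{2J}F$ and use $\|\cdot\|_p\le\|\cdot\|_{(p)}$.

(ii) Let $\psi$ be an even Schwartz function without zeros in $[-1,1]$, with $\widehat\psi$ supported in $(-1,1)$. Then $f=K_\psi(\cdot,y)$ is supported in $B(y,1)$, $\|f\|_{(1)}\lesssim1$, and $K_F(\cdot,y)=(F/\psi)(\sL)f$. By case (B), \eqref{f: moment} and H\"older's inequality,
\[
\|(1+\lambda d(\cdot,y))^\eps M_{t,t'}(k)f\|_1\lesssim(1+\lambda(t+t'))^\eps.
\]
Argue as in (i), with $F_1(\tau)=\tau F(\tau)$ and with $B$ equal to $M_{t,t'}f/\psi$ times a fixed cutoff. The first integral in \eqref{f: CZ} is then bounded by a multiple of
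\[
\int\jb u(1+\lambda|u|)^\eps|\widehat F_1(u)|\,du\lesssim\|\tau F(\lambda\tau)\|_{L^2_s(d\tau)}\lesssim1.
\]
The same holds for $\tilde F(\tau)=(1+\tau^2/\lambda^2)F(\tau)$. Since $F(\sL)=\lambda^2G_{i\lambda}\tilde F(\sL)$, \eqref{f: gradient} gives $\|\nabla F(\sL)\|_{\infty\to\infty}\lesssim\lambda$. By the symmetry of $K_F$, this is the second estimate.
\end{proof}

\subsection{Calder\'on--Zygmund theory on flow manifolds}
The next proof adapts the trapezoids of \cite{HS,LSTV,DLMV} and a selection argument in the spirit of \cite{He18}.

\begin{prop}\label{p: CZ}
Let $T=\sum_\lambda T_\lambda$ be a finite sum over dyadic $\lambda\le1$, where the kernel of $T_\lambda$ satisfies \eqref{f: CZ}. Then $T$ is of weak type $(1,1)$, with a bound depending only on $X$, $\|T\|_{2\to2}$ and the constants in \eqref{f: CZ}.
\end{prop}
\begin{proof}
For $b(y)\in\ZZ$ and $r\ge1$, define the \emph{trapezoid} $Z=Z(y,r)$ \emph{of level} $b(y)$ and its enlargement by
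\[
Z=\{h_y<1,\ r\le b-b(y)<2r\},\qquad\tilde Z=\{h_y<3,\ r/2\le b-b(y)<4r\}.
\]
The following properties are consequences of \eqref{f: h} and \eqref{f: column}.
\begin{enumerate}[label=(\alph*)]
\item $m(Z)\approx r\rho(y)$ and $\operatorname{diam}\tilde Z\lesssim r$. The $r/2$-neighbourhood $Z^*$ of $\tilde Z$ lies in $\{h_y<4,\ 0<b-b(y)<5r\}$, so $m(Z^*)\lesssim m(Z)$.
\item A trapezoid of level at least $b(y)$ that meets $Z$ is contained in $\tilde Z$.
\item $\tilde Z$ is covered by the three trapezoids $Z(\pred_2y,2^i(r/2+2))$, $i=0,1,2$. They have smaller level than $Z$ and comparable measure.
\item Every cell lies in a trapezoid of comparable measure.
\end{enumerate}

Let $f_0=f$ be bounded with compact support, and let $A>0$. Inductively, among the trapezoids with $\int_Z|f_{i-1}|\,dm>A\,m(Z)$ choose one, $Z_i$, of least level, and set $f_i=f_{i-1}\chr_{X\setminus\tilde Z_i}$. By \eqref{f: rho}, the measures of the trapezoids meeting the support of $f$ are bounded below, and tend to infinity as the level tends to $-\infty$. So the choice is possible, and the process stops at some function $f_*$. Clearly $\sum m(Z_i)\le\|f\|_1/A$. The $Z_i$ are disjoint by (b), and $\int_{\tilde Z_i}|f_{i-1}|\,dm\lesssim A\,m(Z_i)$ by (c).

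Choose constants $c_i=O(A)$ such that $u_i=f_{i-1}\chr_{\tilde Z_i}-c_i\chr_{Z_i}$ has integral zero, and let $E$ denote averaging over the cells. Then
\[
f=g+(f_*-Ef_*)+\sum_iu_i,\qquad g=Ef_*+\sum_ic_i\chr_{Z_i}.
\]
By (d), $|g|\lesssim A$, and so $\|Tg\|_2^2\lesssim A\|f\|_1$. The gradient bound in \eqref{f: CZ} gives $\|T(f_*-Ef_*)\|_1\lesssim\sum_\lambda\lambda\|f\|_1\lesssim\|f\|_1$. If $r_i$ is the parameter $r$ of $Z_i$, the two bounds together give
\[
\int_{X\setminus Z_i^*}|Tu_i|\,dm\lesssim\sum_\lambda\min\{\lambda r_i,(\lambda r_i)^{-\eps}\}\|u_i\|_1\lesssim\|u_i\|_1.
\]
As $\sum\|u_i\|_1\le2\|f\|_1$, Chebyshev's inequality and (a) finish the proof.
\end{proof}

\subsection{Spectral multipliers}
The local part of a multiplier is treated in the standard way.

\begin{lemma}\label{l: local}
Let $F$ be even and vanish on $[-1,1]$, with $\|F\|_{\infty,s}<\infty$ for some $s>n/2$. Then $F=F^\loc+\sum_\lambda F^\infty_\lambda$, the sum being over dyadic $\lambda\ge1$, where $F^\loc(\sL)$ is of weak type $(1,1)$ and bounded on $L^p(m)$ for $1<p<\infty$, and
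\begin{equation}\label{f: tails}
\|\jb\cdot^\nu F^\infty_\lambda\|_{L^2_s}\lesssim_\nu\lambda^{\nu+1/2-s}\qquad(\nu\ge0).
\end{equation}
\end{lemma}
\begin{proof}
Write $F=\sum F_\lambda$ by a smooth dyadic partition of unity. By scaling,
\begin{equation}\label{f: scaling}
\|\jb{\lambda u}^s\partial_u^l\widehat F_\lambda\|_{L^2(du)}\lesssim_l\lambda^{l+1/2}\qquad(l\in\NN).
\end{equation}
Let $\phi\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Define $\widehat{F_\lambda^\loc}=\phi\widehat F_\lambda$, $F^\infty_\lambda=F_\lambda-F^\loc_\lambda$ and $F^\loc=\sum F^\loc_\lambda$. Then \eqref{f: tails} follows from \eqref{f: scaling} and interpolation. In particular $F^\loc$ is bounded.

Split $\phi\widehat F_\lambda$ dyadically into pieces supported where $|u|\approx2^j/\lambda$, $j\ge1$, and one where $|u|\lesssim1/\lambda$. By finite propagation speed, \eqref{f: cluster} and \eqref{f: scaling}, the kernel of the $j$th piece is supported where $d\lesssim2^j/\lambda$ and has $L^1$ norm $O(2^{j(n/2-s)})$. This gives the first bound in \eqref{f: CZ} for $F_\lambda^\loc$, if $\eps<s-n/2$. It holds likewise for $(1+\tau^2/\lambda^2)F_\lambda^\loc$, so the second bound follows from \eqref{f: gradient}. The kernels are supported where $d\le1$ and $m$ is locally doubling, so classical Calder\'on--Zygmund theory applies.
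\end{proof}

\begin{proof}[Proof of Theorem \ref{t: general}]
Let $E_0=(k_0/10)^2$. In part (i), decompose the multiplier dyadically. By Propositions \ref{p: calculus}(ii) and \ref{p: CZ}, the partial sums are uniformly of weak type $(1,1)$. They converge strongly on $L^2(m)$ to $F(\opL)$, because $m(X)=\infty$ and hence $\opL$ is injective. Interpolation and duality give the $L^p$ bounds.

In part (ii) we may assume $p\le2$. Split the multiplier smoothly into a part covered by (i), a part with compact support in $(0,\infty)$, and a part covered by Lemma \ref{l: local}. Proposition \ref{p: calculus}(i) applies to the second part. By \eqref{f: tails} it also gives $\|F_\lambda^\infty(\sL)\|_{p\to p}\lesssim\lambda^{n+13/2-s_\infty}$, which is summable.
\end{proof}

\section{Pinched Hadamard manifolds}\label{s: hadamard}

In this section $X$ is a $\beta$-pinched Hadamard manifold. We prove pointwise bounds for the kernel of $G_k$ and deduce Theorem \ref{t: hadamard}. The constants in these bounds depend on $X$ only through $n$, an upper bound for $\beta$, and the bounds for the derivatives of the curvature.

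\subsection{Tree-like kernels}
Let $(x|y)_w=\frac12(d(x,w)+d(w,y)-d(x,y))$, and set
\[
c(x,y)=\tfrac12\big(b(x)+b(y)-d(x,y)\big),\qquad a(x,y)=b(x)-c(x,y)\ge0.
\]
When $x,y$ are understood we write $d=d(x,y)$, $a=a(x,y)$ and $a'=a(y,x)$, so that $a+a'=d$. Let $x\wedge y$ be the point of the segment $[x,y]$ at distance $a$ from $x$. On a tree this would be the closest common ancestor. We use three properties of $\mathrm{CAT}(-1)$ spaces.
\begin{enumerate}[label=(G\arabic*)]
\item The points $x\wedge y$, $\pred_ax$ and $\pred_{a'}y$ are at uniformly bounded distance.
\item The two smallest of the numbers $c(x,y)$, $c(x,w)$, $c(w,y)$ differ by at most $\log2$ (see \cite[Theorem 5.1]{NS}).
\item $|\nabla_w(d(w,x)-d(w,y))|\le2e^{-(x|y)_w}$ and $|\nabla_x(d(x,y)-b(x))|\le2e^{-a}$. This follows from angle comparison and the hyperbolic half-angle formula.
\end{enumerate}
Define
\[
\kappa(x,y)=\max\{1,d(x,y)^{1-n}\}/\rho(x\wedge y).
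\]
By (G1), $\pred_t$ maps the set of $x$ with $a=t+O(1)$ and $a'=t'+O(1)$ into a ball of bounded radius about $\pred_{t'}y$. Thus
\begin{equation}\label{f: shadow}
\begin{gathered}
m\{x:|a-t|+|a'-t'|\le C\}\lesssim_C\rho(\pred_{t'}y),\\
\int_{l\le d<l+1}\kappa(x,y)\,dm(x)\lesssim1+l.
\end{gathered}
\end{equation}

Below, $r=d(\cdot,y)$, $N=\nabla r$, and derivatives act on $x$. We use the interpolation inequality $|\nabla^jf|\lesssim\|f\|_{C^0}^{1/2}\|f\|_{C^{2j}}^{1/2}$ on balls of radius $1/2$.

\begin{lemma}\label{l: kappa}
Let $\kappa_0(x,y)=(\Theta(x,y)\rho(x)\rho(y))^{-1/2}$. On $\{r\ge1\}$ we have $\kappa_0\approx\kappa$ and
\[
|\nabla^j(r-b)|+|\nabla^j\log\kappa_0|\lesssim_je^{-a/2}\qquad(j\ge1).
\]
\end{lemma}
\begin{proof}
The bound for $r-b$ follows from (G3), Lemma \ref{l: transport}(i) and interpolation. The flow condition gives
\begin{equation}\label{f: Nkappa}
2N\log\kappa_0=\opL r=\opL(r-b).
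\end{equation}
Since $0\le Na\le1$, Lemma \ref{l: transport}(ii) applies to $\log\kappa_0$ with $w=e^{-a/2}$.

For $z\in[y,x]$ we have $a(z,y)\ge d(z,y)-a'$. Integrating $N\log\kappa_0$ along $[y,x]$, we find that $\kappa_0(x,y)\approx1/\rho(y)$ when $a'$ is bounded. For $a'\ge1$ we find that $\kappa_0(x,y)\approx\kappa_0(v,y)$, where $v=x\wedge y$. But $a(v,y)$ is bounded by (G1), so $\kappa_0(v,y)=\kappa_0(y,v)\approx1/\rho(v)$.
\end{proof}

Fix $\eta_0=1/40$. For $\eta\ge-\eta_0$ and $\lambda,\mu\ge0$, set
\[
\cK_{\lambda,\mu}(x,y)=\kappa(x,y)\,e^{-\eta d-\lambda a+\mu a'}.
\]

\begin{lemma}\label{l: compose}
Let $\lambda_1\ne\lambda_2$, $\mu_1<\mu_2\le1/2$ and $\lambda_2>\mu_1+2\eta_0$. Then, uniformly in $\eta\ge-\eta_0$,
\[
\int\cK_{\lambda_1,\mu_1}(x,w)\,\cK_{\lambda_2,\mu_2}(w,y)\,dm(w)\lesssim\cK_{\min\{\lambda_1,\lambda_2\},\mu_2}(x,y).
\]
\end{lemma}
\begin{proof}
The product of the two factors containing $\eta$ is at most $e^{-\eta d}e^{2\eta_0(x|y)_w}$. By (G2), $X$ is covered by sets indexed by $t,j\in\NN$, on each of which one row of the following table holds up to bounded errors:
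\[
\begin{array}{c|ccccc}
&a(x,w)&a(w,x)&a(w,y)&a(y,w)&(x|y)_w\\\hline
j\le a&a-j&t&t+j&a'&t\\
j\le a'&a&t+j&t&a'-j&t\\
j\in\NN&a+j&t&t&a'+j&t+j
\end{array}
\]
The rows correspond to $c(x,w)$, $c(w,y)$ or $c(x,y)$ being the largest of the three. By \eqref{f: shadow} and \eqref{f: rho}, the integral of $\kappa(x,w)\kappa(w,y)$ over such a set is $O(\kappa(x,y))$ in the first two rows, and $O(e^{-j}\kappa(x,y))$ in the third. The singularities do no harm, since the local convolution of $d^{1-n}$ with itself is $O(d^{1-n})$. It remains to sum geometric series in $t$ and $j$.
\end{proof}

\subsection{From a parametrix to the resolvent}
Let $D_k=\nabla-ik\nabla b$, acting on $x$, and $A=\jb k^{(n-3)/2}$.

\begin{prop}\label{p: parametrix}
For each $\sigma\in(0,1/40]$ there is $\eps_\sigma>0$ with the following property. Let $\Omega\subset\{\eta>-\eta_0\}$ be a domain meeting $\{\eta>0\}$. Let $E_k,R_k$ be kernels, smooth off the diagonal and holomorphic in $k\in\Omega$, such that $(\opL-k^2)E_k(\cdot,y)=\delta_y-R_k(\cdot,y)$ and
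\[
|E_k|\lesssim A\cK_{0,\sigma},\qquad|D_kE_k|\lesssim A\jb k\cK_{1/4,\sigma},\qquad|R_k|\le\eps_\sigma\cK_{1/4,\sigma}.
\]
Then the kernel of $G_k$ extends holomorphically to $\Omega$, and
\[
|G_k|\lesssim A\jb k^{16(n+1)\sigma}\cK_{0,0}.
\]
\end{prop}
\begin{proof}
\emph{Step 1: the Neumann series.} By Lemma \ref{l: compose}, if $\eps_\sigma$ is small then $\sum_{j\ge1}|R_k^j|\lesssim\cK_{1/8,2\sigma}$, where powers denote composition. Hence $G=E_k\sum_{j\ge0}R_k^j$ is holomorphic in $k$, and
\begin{equation}\label{f: lossy}
|G|\lesssim A\cK_{0,2\sigma},\qquad|D_kG|\lesssim A\jb k\cK_{1/8,2\sigma}.
\end{equation}
Let $\eta>0$. By \eqref{f: shadow} and \eqref{f: rho},
\[
\int_{d\ge1}|G(x,y)|^2dm(x)\lesssim A^2\rho(y)^{-1}\sum_{t,t'}e^{-2\eta t-(1-4\sigma)t'}<\infty.
\]
So $Gf\in L^2$ and $(\opL-k^2)Gf=f$ for $f\in C_c^\infty(X)$. As $\opL$ is essentially selfadjoint on $C_c^\infty(X)$, it follows that $G=G_k$. In particular $G(x,y)=G(y,x)$, and by analyticity this holds on all of $\Omega$.

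\emph{Step 2: factorisation.} We show that
\begin{equation}\label{f: exact}
|G|\lesssim\jb k^n\cK_{0,0},\qquad|D_kG|\lesssim\jb k^n\cK_{1/8,0}.
\end{equation}
By symmetry, \eqref{f: lossy} and the gradient estimate on balls of radius $\jb k^{-1}$,
\begin{equation}\label{f: flipped}
|G|+\jb k^{-1}|\nabla G|\lesssim Ae^{2\sigma a}\cK_{0,0}\qquad(d\ge2).
\end{equation}
Thus \eqref{f: exact} holds if $\min\{a,a'\}\le3$. Otherwise, set $\psi(w)=\psi_0(c(x,w)-c(w,y))$, where $\psi_0$ is smooth and equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Then $\psi=1$ on $B(x,2)$ and $\psi=0$ on $B(y,2)$. On the support of $\nabla\psi$ the third row of the table applies, by (G2). There $|\nabla\psi|+|\opL\psi|\lesssim e^{-(t+j)/2}$, by (G3) and interpolation. For $\eta>0$, applying $G_k(\opL-k^2)$ to $\psi\,G(\cdot,y)$ gives
\[
G(x',y)=\int G(x',w)\,\big([\opL,\psi]G(\cdot,y)\big)(w)\,dm(w),\qquad x'\in B(x,1).
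\]
Estimate the first factor by \eqref{f: lossy} and the second by \eqref{f: flipped}. The loss in each of them is only $e^{2\sigma t}$. So at $x'=x$ the integral is bounded by a multiple of
\[
A^2\jb k\,\cK_{0,0}(x,y)\sum_{t,j}e^{-j+(2\eta_0-1/2)(t+j)+4\sigma t}\lesssim\jb k^n\cK_{0,0}(x,y).
\]
The convergence is locally uniform in $x'$ and $k\in\Omega$, so the formula holds on $\Omega$. Applying $D_k$ to the first factor multiplies the bound by $\jb ke^{-a/8}$. As $A^2\jb k^2\le\jb k^n$, this proves \eqref{f: exact}.

\emph{Step 3: the power of $k$.} Let $T=8(n+1)\log\jb k+4$. If $a\le T$, the conclusion follows from \eqref{f: lossy} and symmetry. Otherwise consider $z=\pred_sx$ for $0\le s\le a-T$. By (G2), $c(z,y)=c(x,y)+O(1)$. Hence $a(z,y)=a-s+O(1)$, $\kappa(z,y)\approx\kappa(x,y)$ and $d-s\le d(z,y)\le d-s+O(1)$. Integrate $\nabla(e^{-ikb}G)=e^{-ikb}D_kG$ along this path using \eqref{f: exact}, and use \eqref{f: flipped} at its endpoint. We obtain
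\[
|G(x,y)|\lesssim\big(Ae^{2\sigma T}+\jb k^ne^{-T/8}\big)\cK_{0,0}(x,y),
\]
as required.
\end{proof}

\subsection{Pointwise bounds for the resolvent}

\begin{prop}\label{p: resolvent}
There is $k_1\ge2$ such that the kernel of $G_k$ extends holomorphically to $\{|k|>k_1,\ \eta>-\eta_0\}$ and, for every $\eps>0$,
\begin{equation}\label{f: resolvent}
|G_k(x,y)|\lesssim_\eps\jb k^{(n-3)/2+\eps}\,\kappa(x,y)\,e^{-\eta d(x,y)}.
\end{equation}
There is $\beta_0>1$, as in Theorem \ref{t: hadamard}, such that for $\beta\le\beta_0$ this holds on the whole half-plane $\{\eta>-\eta_0\}$.
\end{prop}
\begin{proof}
\emph{High frequencies.} Let $|k|\ge2$ and $\eta>-\eta_0$. Let $\Phi_\nu(r)$ be the kernel of $\nu!(-\Delta_{\RR^n}-k^2)^{-\nu-1}$, continued in $k$. It is a constant times $(k/r)^{n/2-\nu-1}H^{(1)}_{n/2-\nu-1}(kr)$. The Hadamard construction \cite[Section 17.4]{Ho3} gives smooth functions $u_\nu$, with $\rho(y)u_\nu$ uniformly bounded in $C^\infty(\{r\le3\})$, such that $P=\sum_{\nu=0}^nu_\nu\Phi_\nu$ satisfies
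\[
(\opL-k^2)P=\delta_y+\Phi_n\opL u_n.
\]
The standard bounds for Hankel functions give, on $\{r\le3\}$,
\[
|P|+|k|^{-1}|\nabla P|\lesssim A\cK_{0,0},\qquad|\Phi_n|\lesssim|k|^{-1}e^{-\eta r}.
\]
On $\{1/2\le r\le3\}$, their asymptotic expansion shows that $P$ equals
\[
W=k^{(n-3)/2}e^{ikr}\kappa_0\sum_{j=0}^nk^{-j}A_j
\]
up to a term $k^{(n-3)/2}e^{ikr}\kappa_0\cdot O_{C^1}(|k|^{-n-1})$. Here the $A_j$ are independent of $k$ and uniformly bounded in $C^\infty$, and $A_0$ is constant. By \eqref{f: Nkappa},
\[
(\opL-k^2)(e^{ikr}\kappa_0f)=e^{ikr}\big(\opL(\kappa_0f)-2ik\kappa_0Nf\big).
\]
Comparing powers of $k$, we see that for $j<n$
\[
2iNA_{j+1}=\opL A_j-2\langle\nabla\log\kappa_0,\nabla A_j\rangle+A_j\,\kappa_0^{-1}\opL\kappa_0.
\]
Extend the $A_j$, and hence $W$, to $\{r\ge1/2\}$ by these equations. Then $(\opL-k^2)W=k^{(n-3)/2-n}e^{ikr}\opL(\kappa_0A_n)$.

Let $w=e^{-a/2+\sigma a'}$. We claim that on $\{r\ge1\}$
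\[
|A_j|\lesssim_\sigma e^{\sigma a'},\qquad|\nabla^lA_j|\lesssim_{\sigma,l}w\quad(l\ge1).
\]
If this holds for $A_j$, then $NA_{j+1}$ and all its derivatives are $O(w)$ by Lemma \ref{l: kappa}. As $Na\le1$ and $Na'\ge0$, Lemma \ref{l: transport}(ii) gives the second bound for $A_{j+1}$. At distance $s$ from $y$ on $[y,x]$, the weight is at most $e^{\sigma s}$ if $s\le a'$, and at most $e^{\sigma a'-(s-a')/2}$ otherwise. Integration in $s$ gives the first bound, and the claim follows by induction.

Glue $P$ to $W$ by a cutoff in $1\le r\le2$, and call the result $E_k$. By the claim and Lemma \ref{l: kappa}, it satisfies the first two bounds in Proposition \ref{p: parametrix}, and $|R_k|\lesssim_\sigma|k|^{-1}\cK_{1/2,\sigma}$. So that proposition applies for $|k|>k(\sigma)$. Take $k_1=k(1/40)$. Given $\eps$, choose $\sigma$ with $16(n+1)\sigma\le\eps$. This gives \eqref{f: resolvent} for $|k|>k(\sigma)$, and in the remaining bounded region the power of $k$ is irrelevant.

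\emph{Almost constant curvature.} Let $\beta\le2$ and $\Omega=\{|k|<2k_1,\ \eta>-\eta_0\}$. The kernel of $(-\Delta-(n-1)^2/4-k^2)^{-1}$ on hyperbolic space is
\[
g_k(r)=c_n\frac{\Gamma(\frac{n-1}2-ik)}{\Gamma(1-ik)}\,e^{(ik-\frac{n-1}2)r}\,{}_2F_1\big(\tfrac{n-1}2-ik,\tfrac{n-1}2;1-ik;e^{-2r}\big),
\]
which is holomorphic for $\eta>-1/2$. Set $E_k=Ug_k(r)$, where $U=(\sinh r)^{(n-1)/2}\kappa_0$ is smooth on $X$. The first two bounds in Proposition \ref{p: parametrix} hold on $\Omega$ by Lemma \ref{l: kappa}. By \eqref{f: Nkappa},
\[
(\opL-k^2)E_k=\delta_y+\mathcal VE_k,\qquad\mathcal V=U^{-1}\opL U+(n-1)^2/4.
\]
Write $U=e^{(n-1)b/2+u}$, so that $\mathcal V=\opL u-|\nabla u|^2-(n-1)\partial u$. Lemma \ref{l: kappa} gives $|\mathcal V|\lesssim e^{-a/2}$.

Up to a constant, $-2u=u_1+u_2$, where $u_1=\log(\Theta/\sinh^{n-1}r)$ and $u_2=\log\rho+(n-1)b$. Hessian comparison gives $0\le Nu_1\le(n-1)(\beta-1)$. By interpolation, the derivatives of $u_1$ on $B(y,2)$ and those of $Nu_1$ on $\{r\ge1\}$ are $O((\beta-1)^{1/2})$. By Lemma \ref{l: transport}(ii) with constant $w$, so are $\nabla u_1$ and $\nabla^2u_1$ on all of $X$. Letting $y$ tend to infinity as in Proposition \ref{p: measure}, we get the same for $u_2$. Hence $|\mathcal V|\lesssim(\beta-1)^{1/2}$. The geometric mean of the two bounds for $\mathcal V$ gives $|R_k|\lesssim(\beta-1)^{1/4}\cK_{1/4,0}$. So Proposition \ref{p: parametrix} applies on $\Omega$, with $\sigma=1/40$, if $\beta$ is close enough to $1$.
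\end{proof}

\subsection{Spectral multipliers in negative curvature}

\begin{prop}\label{p: L1}
Let $s>3/2$ and $\eps>0$. Let $F$ be even and rapidly decreasing. If $F$ vanishes on $[-2k_1,2k_1]$, or if $\beta\le\beta_0$, then
\[
\|F(\sL)\|_{1\to1}\lesssim\|\jb\cdot^{(n-1)/2+\eps}F\|_{L^2_s}.
\]
\end{prop}
\begin{proof}
We may assume $s\le2$. Let $F_1=\jb\cdot^{(n-1)/2+\eps}F$ and $f=K_F(\cdot,y)$. The integral of $|f|$ over $B(y,4)$ is controlled by \eqref{f: cluster}. For $d\ge1$, \eqref{f: stone} gives
\[
\cos(u\sL)f(x)=\kappa(x,y)\sum_\pm\widehat{BF_1}(d\pm u),
\]
where $B(\tau)=\tau\jb\tau^{-(n-1)/2-\eps}e^{-i\tau d}G_\tau(x,y)/(2\pi i\kappa(x,y))$, cut off smoothly near $[-k_1,k_1]$ in the first case. By \eqref{f: resolvent} and Cauchy's estimates, all derivatives of $B$ are bounded uniformly in $x,y$. So multiplication by $B$ is bounded on $L^2_{-4}$, and
\[
\int_0^2|\cos(u\sL)f(x)|^2du\lesssim\kappa(x,y)^2H(d)^2,\qquad H(d)=\|\jb{\cdot-d}^{-4}\widehat F_1\|_{L^2(\RR)}.
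\]
The identity $1=2\cos^2\theta-\cos2\theta$ and finite propagation speed give, for $0\le u\le1$,
\[
\|f\|_{L^2(B(x,1))}\le2\|\cos(u\sL)f\|_{L^2(B(x,2))}+\|\cos(2u\sL)f\|_{L^2(B(x,1))}.
\]
Averaging in $u$, we see that for $d\ge3$ the quadratic mean of $f$ over $B(x,1)$ is $O(\kappa(x,y)H(d))$. By \eqref{f: shadow} and the Cauchy--Schwarz inequality,
\[
\int_{d\ge4}|f|\,dm\lesssim\sum_{l\in\NN}(1+l)H(l)\lesssim\Big(\sum_l\jb l^{2s}H(l)^2\Big)^{1/2}\lesssim\|F_1\|_{L^2_s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: hadamard}]
Let $I=[E_0/4,25k_1^2]$. Split the multiplier smoothly into three parts, supported in $[0,E_0]$, in $I$ and in $[16k_1^2,\infty)$. The first is covered by Theorem \ref{t: general}(i).

Write the third part as $F(\sL)$, with $F$ even. Let $\theta\in C_c^\infty(-9k_1^2,9k_1^2)$ equal $1$ on $[-4k_1^2,4k_1^2]$. It has an almost analytic extension $\tilde\theta\in C_c^\infty(\CC)$ equal to $1$ on $\{|z|\le2k_1^2\}$. By \eqref{f: resolvent} and \eqref{f: shadow}, $\|(\opL-z)^{-1}\|_{1\to1}\lesssim|\Im z|^{-2}$ on the support of $\bar\partial\tilde\theta$. The Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da} then shows that $\theta(\opL)$ is bounded on $L^1(m)$. In the notation of Lemma \ref{l: local},
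\[
F(\sL)=F^\loc(\sL)(I-\theta(\opL))+\sum_\lambda F_\lambda^\infty(\sL)(I-\theta(\opL)).
\]
The first term is of weak type $(1,1)$. By Proposition \ref{p: L1} and \eqref{f: tails}, the other terms have $L^1$ operator norms $O(\lambda^{n/2+\eps-s_\infty})$, which are summable for small $\eps$. So $F(\sL)$ is of weak type $(1,1)$, and bounded on $L^p(m)$ for $1<p<\infty$ by interpolation and duality.

The part supported in $I$ belongs to $L^2_s$ for some $s>3/2$. By Proposition \ref{p: calculus}(i) and duality, it is bounded on $L^p(m)$ under \eqref{f: range}. It vanishes in case (i). In case (ii) it is bounded on $L^1(m)$, because $p=1$ satisfies \eqref{f: range}. In case (iii) it is bounded on $L^1(m)$ by Proposition \ref{p: L1}.
\end{proof}

\section{Optimality of the range of exponents}\label{s: sharp}

In this section we prove Theorem \ref{t: sharp}. By duality we may take $p>2$. Choose $\beta'\in(1,\beta)$, $\eta_*\in(0,1)$, $\mu$ and $\gamma$ such that, with $D=(n-1)\beta'$,
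\begin{equation}\label{f: parameters}
D/p+\eta_*<\mu<D/2-\gamma.
\end{equation}
The hypotheses allow us to take $\gamma>1$ in part (i) and $\gamma>2$ in part (ii).

\subsection{Warped products}
On $\RR\times\RR^{n-1}$, with polar coordinates $(r,\theta)$ in the second factor, consider the metric
\[
f(r)^2dt^2+dr^2+\tilde f(r)^2d\theta^2,\qquad f''=Uf,\quad\tilde f''=U\tilde f,
\]
where $f(0)=\tilde f'(0)=1$ and $f'(0)=\tilde f(0)=0$. For $n=2$ the last term of the metric is absent. The function $U$ is smooth, equal to $\beta'^2$ near $0$ and to $1$ for large $r$. We assume that $f'>0$ for $r>0$. Define
\[
\begin{gathered}
s(r)=\int_0^r\sqrt{1-f^{-2}},\qquad q(s)=\frac1{f^2-1},\qquad M(s)=\exp\Big(-D\int_s^\infty q\Big),\\
b=t+s(r),\qquad dm=e^{-Dt}\frac{M(s(r))}{s'(r)}\,dt\,dr\,d\theta.
\end{gathered}
\]
Direct computation shows that $|\nabla b|=1$, that $\nabla b$ preserves $m$, and that the principal curvatures of the horospheres are
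\begin{equation}\label{f: principal}
f'/(fs')\qquad\text{and}\qquad s'\tilde f'/\tilde f.
\end{equation}

The curvature operator is diagonal, with eigenvalues $-U$, $-f'\tilde f'/(f\tilde f)$ and $-(\tilde f'^2-1)/\tilde f^2$. If $0<U_1\le U\le U_2$, they all lie in $[-U_2,-U_1]$. This follows from Riccati comparison and the identity $(\tilde f'^2)'=U(\tilde f^2)'$. In that case $b$ is the Busemann function of an end of the axis $\{r=0\}$, and $m$ is the measure of Proposition \ref{p: measure}. Indeed, by uniqueness the latter is rotation invariant and is multiplied by a character under translations in $t$. The character is $e^{-Dt}$, because $\Delta b=D$ on the axis, and the flow condition then determines the dependence on $r$.

The function $u=e^{ikb+\mu t}\varphi(s)$ solves $\opL u=k^2u$ off the axis if and only if
\begin{equation}\label{f: ode}
\varphi''+(2ik+Dq)\varphi'+cq\varphi=0,\qquad c=\mu(\mu-D+2ik).
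\end{equation}
Equivalently, $(Me^{2iks}\varphi')'=-(c/D)M'e^{2iks}\varphi$. The \emph{regular solution} is the one for which $w=e^{2iks}\varphi$ is continuous at $0$ and satisfies
\begin{equation}\label{f: volterra}
w(s)=e^{2iks}-\frac cD\int_0^s\frac{e^{2ik(s-s_1)}}{M(s_1)}\int_0^{s_1}w\,dM\,ds_1.
\end{equation}
Here $dM$ is a probability measure on $(0,\infty)$. For $\eta>0$, Fubini's theorem and Gronwall's lemma give
\begin{equation}\label{f: gronwall}
\log\|w\|_\infty\le\frac{|c|}D\Big(1+\frac1{2\eta M(1)}\Big).
\end{equation}
Therefore
\[
J(k)=\lim_{s\to\infty}Me^{2iks}\varphi'=-\frac cD\int_0^\infty w\,dM
\]
is holomorphic for $\eta>0$. If $J(k)=0$ and $\eta<1$, then $\varphi'=O(e^{(2\eta-2)s})$, because $M'=O(e^{-2s})$ at infinity. In that case $\varphi$ and $\varphi'$ are bounded.

\subsection{An oscillating perturbation}
The definitions of $M$ and $J$ involve only $q$ and $D$. We first apply them to perturbations of $q_0(s)=(e^{2s}-1)^{-1}$, which corresponds to $f=\cosh r$. As in Bragg reflection, the perturbation oscillates at twice the frequency of the wave. Choose a nonzero complex $\phi\in C_c^\infty(0,\infty)$ such that the entire function
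\[
\Psi(z)=\int\phi(s)e^{2izs}(1-e^{-2s})^{D/2-\mu}ds
\]
vanishes at $i\eta_*$. Note that $\Psi\not\equiv0$.

\begin{lemma}\label{l: zero}
Let $q=q_0+\tilde q$, where $\tilde q(s)=2\lambda^{-\gamma}\Re(\phi(s)e^{-2i\lambda s})$. As $\lambda\to\infty$, the function $J$ has a zero at $k=\lambda+i\eta_*+o(1)$, and this zero is isolated.
\end{lemma}
\begin{proof}
Let $k=\lambda+z$, with $z$ in a small closed disc about $i\eta_*$. For $q=q_0$, equation \eqref{f: ode} is hypergeometric in $x=e^{-2s}$, with solutions
\[
\varphi_+={}_2F_1\big(\tfrac\mu2,\tfrac{D-\mu}2-ik;1-ik;x\big),\qquad\varphi_-=x^{ik}\,{}_2F_1\big(\tfrac{D-\mu}2,\tfrac\mu2+ik;1+ik;x\big).
\]
Their Wronskian in $s$ is $-2ike^{-2iks}(1-x)^{-D/2}$. The power series show that, uniformly on the support of $\phi$, we have $\varphi_+\to(1-x)^{-\mu/2}$, while $\varphi_+'$, $\varphi_-$ and $\varphi_-'/\lambda$ stay bounded. By \cite[Section 15.10]{DLMF}, the regular solution for $q_0$ is $c_+\varphi_++c_-\varphi_-$, where
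\[
c_+=\frac{\Gamma(\frac D2)\Gamma(ik)}{\Gamma(\frac{D-\mu}2)\Gamma(\frac\mu2+ik)},\qquad c_-=\frac{\Gamma(\frac D2)\Gamma(-ik)}{\Gamma(\frac\mu2)\Gamma(\frac{D-\mu}2-ik)}.
\]
Stirling's formula and \eqref{f: parameters} give $|c_-/c_+|\approx\lambda^{\mu-D/2}=o(\lambda^{-\gamma})$.

Let $\varphi$ be the regular solution for $q$, divided by $c_+$. Write $\varphi=\alpha_+\varphi_++\alpha_-\varphi_-$ and $\varphi'=\alpha_+\varphi_+'+\alpha_-\varphi_-'$. Then $(\alpha_+,\alpha_-)=(1,c_-/c_+)$ for small $s$, and
\[
\alpha_\pm'=\mp\frac{\tilde q\,(D\varphi'+c\varphi)}{2ik}\,\varphi_\mp\,e^{2iks}(1-x)^{D/2}.
\]
The coefficients of this linear system are $O(\lambda^{-\gamma})$. Hence $\alpha_+=1+O(\lambda^{-\gamma})$ and $\alpha_-=O(\lambda^{-\gamma})$, so that $(D\varphi'+c\varphi)/(2ik)\to\mu(1-x)^{-\mu/2}$. By the Riemann--Lebesgue lemma,
\[
\lambda^\gamma\alpha_-(\infty)\to\mu\Psi(z)
\]
uniformly in $z$. Since $J(k)=-2ikc_+\alpha_-(\infty)$, Hurwitz's theorem completes the proof.
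\end{proof}

\begin{proof}[Proof of Theorem \ref{t: sharp}]
The function $q$ of Lemma \ref{l: zero} determines $f$ through $f^2=1+1/q$ and $dr=\sqrt{1+q}\,ds$. The function $U_0=f''/f$ equals $1$ outside an interval $[r_1,r_2]\subset(0,\infty)$ independent of $\lambda$. As $\lambda\to\infty$, we have $\tilde q\to0$ in $C^1$. Since $\tilde f=f\int_0^rf^{-2}$, the quantities \eqref{f: principal} then tend to $1$ uniformly. If $\gamma>2$, then $\tilde q\to0$ in $C^2$, and $U_0\to1$ uniformly. Fix a large $\lambda$.

We still have to arrange that $U=\beta'^2$ near the axis. Let $U_\delta$ be obtained by changing $U_0$ on $[0,\delta]$ into a smooth function with this property and with values in $[1,\beta'^2]$ there. As $\delta\to0$, the Cauchy data of $f_\delta$ and $\tilde f_\delta$ converge locally uniformly to those of $f$ and $\tilde f$. For $r\ge r_2$ these functions are combinations of $e^{\pm r}$. Therefore $q_\delta\to q$ locally uniformly on $(0,\infty)$, $q_\delta\lesssim e^{-2s}$ for $s\ge1$, and the quantities \eqref{f: principal} converge uniformly on $\{r\ge r_1/2\}$.

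On $\{r<r_1\}$, the metric, $b$ and $m$ agree with those of a $\beta'$-pinched Hadamard manifold, namely the one with $U=1$ for $r>\delta$. On $\{r\ge r_1/2\}$, bounded geometry and the bounds on the derivatives of $b$ and $\log\rho$ are clear from the formulas. Thus the principal curvatures lie in $[1-\eps,\beta']$, where $\eps$ is as small as we wish. After rescaling the metric by a factor close to $1$, we obtain a $\beta$-flow manifold. If $\gamma>2$, then $U_\delta$ takes values in $[(1-\eps)^2,\beta'^2]$, and we obtain a $\beta$-pinched Hadamard manifold. Rescaling only multiplies $\opL$ by a constant, so we ignore it.

By Scheff\'e's lemma, $dM_\delta\to dM$ in total variation. Iteration of \eqref{f: volterra} then gives $w_\delta\to w$ pointwise, and by \eqref{f: gronwall} $J_\delta\to J$ locally uniformly on $\{\eta>0\}$. By Hurwitz's theorem, for small $\delta$ the function $J_\delta$ has a zero $k$ with $\Re k>0$ and $\eta$ close to $\eta_*$. In particular $k^2\notin\RR$, $\eta<1$, and $p_1=D/(\mu-\eta)$ lies in $(2,p)$ by \eqref{f: parameters}.

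The corresponding function $u=e^{ikb+\mu t}\varphi$ is $C^1$, so it solves $\opL u=k^2u$ across the axis as well. It satisfies
\[
(|u|+|\nabla u|)^{p_1}e^{-Dt}\lesssim e^{-p_1\eta s(r)}.
\]
Let $\xi\in C_c^\infty(\RR)$ equal $1$ near $0$, and set $u_T=\xi(t/T)\xi(r/T)u$. As $T\to\infty$,
\[
\|u_T\|_{p_1}\approx T^{1/p_1},\qquad\|(\opL-k^2)u_T\|_{p_1}\lesssim T^{1/p_1-1}.
\]
So $(\opL-k^2)^{-1}$ is unbounded on $L^{p_1}(m)$. Being bounded on $L^2(m)$, it is unbounded on $L^p(m)$ by interpolation.

Finally, in part (ii), let $\psi\in C_c^\infty(0,\infty)$ equal $1$ on $I$. By Theorem \ref{t: hadamard}(i), $(1-\psi)(\opL)(\opL-k^2)^{-1}$ is bounded on $L^p(m)$. Hence $F(\opL)$ is unbounded for $F(E)=\psi(E)/(E-k^2)$.
\end{proof}

\end{document}
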